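\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\LL}{\mathfrak{L}}

\begin{document}

\begin{center}
{\Large On the higher derivatives of symmetric polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $V_n$ be the space of complex polynomials of degree at most $n$. We assign $n$ roots to each nonzero $f\in V_n$, placing the missing ones at $\infty$. By $N(f)$ we denote the number of roots in $1<|x|\leqslant\infty$, counted with multiplicity. The polynomial $f$ is \emph{symmetric} if it equals $f^*(x)=x^n\overline f(1/x)$. We shall use the operators
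\[
\delta f=\frac n2f-xf'\in V_n,\qquad
\partial_\alpha f=\frac n\alpha f+\Bigl(1-\frac x\alpha\Bigr)f'\in V_{n-1}.
\]
The second is the polar derivative with pole $\alpha$; in particular $\partial_\infty f=f'$.

Cohn \cite{Cohn} proved that $N(g')=N(g)$ for every symmetric $g$. Krein \cite[Theorem 3]{Krein} obtained this as the case $z=n/2$ of the following result.

\medskip
\textbf{Krein's Theorem.} \emph{If $g$ is symmetric and $\Re z>0$, then $N((\delta-z)g)=N(g)$.}
\medskip

Call $f\not\equiv0$ \emph{subsymmetric} if every root $\beta$ with $|\beta|>1$ is accompanied by the root $1/\overline\beta$ with at least the same multiplicity. Equivalently,
\begin{equation}\label{fact}
f=sg,\qquad g\in V_{n-d}\ \text{symmetric},\qquad s\ \text{of degree $d$ with all roots in $|x|<1$}.
\end{equation}
This class contains the symmetric polynomials and all polynomials with $N(f)=0$. A theorem of Bonsall and Marden on rational functions \cite{BM} extends the equality $N(f')=N(f)$ to it.

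These results concern operators of the first order. If $N(f)=0$ they can be iterated, as in the theorems of Gauss--Lucas and Laguerre. If $N(f)>0$ they cannot: the first step destroys the symmetry, and a later step may increase $N$. We show that the initial value of $N$ is nevertheless never exceeded. We have not found this in the literature, even for the second derivative of a symmetric polynomial.

\medskip
\textbf{Main Theorem.} \emph{Let $f\in V_n$ be subsymmetric, and let
\[
h=(\delta-z_1)\cdots(\delta-z_m)f\quad(\Re z_j\geqslant0)
\qquad\text{or}\qquad
h=\partial_{\alpha_1}\cdots\partial_{\alpha_m}f\quad(|\alpha_j|\geqslant1,\ m\leqslant n).
\]
Then $N(h)\leqslant N(f)$ unless $h\equiv0$. In particular, no derivative of a symmetric polynomial has more roots outside the unit circle than the polynomial itself.}
\medskip

In Section~\ref{s1} we study the corresponding inequality for differential operators with periodic coefficients, and determine all nondegenerate operators that satisfy it. For these it comes from an exact identity, which for $m=1$ gives the three equalities quoted above.

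In Section~\ref{s2} we prove the Main Theorem (Theorems~\ref{t3} and~\ref{t4}). We also find all possible pairs $N(g)$, $N(g^{(m)})$, and all $z_1,\dots,z_m$ for which $N(h)-N(g)$ is bounded above on symmetric polynomials $g$.

Section~\ref{s3} treats the analogues for real polynomials and for the Riemann zeta function.

\section{ }\label{s1}

A function $F(\theta)$ will be called \emph{periodic} if it is analytic near the real axis and $F(\theta+\pi)=\pm F(\theta)$. For $F\not\equiv0$, let $Z(F)$ be the number of its zeros in $[0,\pi)$, with multiplicity. Let $\pi J(F)$ be the increment of $\arg F$ along the segment from $-i\eta$ to $\pi-i\eta$, for small $\eta>0$. For real $F$ we have $J(F)=Z(F)$. Throughout, $x=e^{2i\theta}$, so that
\begin{equation}\label{JN}
J\bigl(e^{-in\theta}f(x)\bigr)=n-2N(f)\qquad(f\in V_n).
\end{equation}
The function $e^{-in\theta}f(x)$ is real exactly when $f$ is symmetric.

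Let $\Ind$ denote the Cauchy index over a period, a jump from $-\infty$ to $+\infty$ counting as $+1$. Let $Z(U,V)$ be the number of common zeros in $[0,\pi)$, with multiplicity. For real $U$ and $V\not\equiv0$,
\begin{equation}\label{JI}
J(U+iV)=\Ind(U/V)+Z(U,V).
\end{equation}
If $U\not\equiv0$, then $\Ind(U/V)=-\Ind(V/U)$, and therefore $J(U+iV)\leqslant Z(U)$. Finally, suppose that a periodic function $\widetilde F$ is close enough to $F$ in the strip $|\Im\theta|\leqslant\eta$. By the argument principle,
\begin{equation}\label{semi}
J(\widetilde F)=J(F)-2\,\#\{\text{zeros of $\widetilde F$ per period in }-\eta<\Im\theta<0\}\leqslant J(F).
\end{equation}

Put $D=d/d\theta$, and let $\LL=D^m+\cdots$ be an operator of order $m\geqslant1$ with complex analytic coefficients of period $\pi$. We call $\LL$ \emph{admissible} if
\[
J(\LL G)\geqslant Z(G)\quad\text{for every real periodic $G$ with $\LL G\not\equiv0$.}
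\]

Write $\LL=L_m+iR_m$ with real operators $L_m$, $R_m$, and apply Euclid's algorithm as follows. Suppose that $L_j$ is monic of order $j$ and that $R_j$ has order at most $j-1$. Let $b_j$ be the coefficient of $D^{j-1}$ in $R_j$. If $b_j>0$ everywhere, put
\[
L_{j-1}=b_j^{-1}R_j,\qquad R_{j-1}=(D-a_{j-1})L_{j-1}-L_j,
\]
where the function $a_{j-1}$ is chosen to make the order of $R_{j-1}$ at most $j-2$. We call $\LL$ \emph{positive} if $b_m,\dots,b_1$ are all everywhere positive. In that case the functions $u_j=L_jG$ satisfy
\begin{equation}\label{chain}
u_0=G,\qquad u_j'=u_{j+1}+a_ju_j+b_ju_{j-1}\quad(0\leqslant j<m),\qquad \LL G=u_m+ib_mu_{m-1},
\end{equation}
the term $b_0u_{-1}$ being absent. For constant coefficients this is the classical Routh--Sturm algorithm: $A(D)$ is positive if and only if all roots of $A$ lie in the open lower half-plane \cite[Ch.~IX]{Marden}.

The next proof is in the spirit of the theorems of Sturm and Budan--Fourier. It is also related to the known decrease of the number of sign changes along solutions of tridiagonal systems with positive off-diagonal entries \cite{Schwarz,Smillie}.

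\begin{theorem}\label{t1}
Every positive operator is admissible. More precisely, if $G$ is real and periodic and none of $u_0,\dots,u_{m-1}$ vanishes identically, then
\begin{equation}\label{exact}
J(\LL G)=Z(G)+2(\kappa_1+\dots+\kappa_{m-1}).
\end{equation}
Here $\kappa_j$ is the number of distinct zeros of $u_j$ in $[0,\pi)$ at which $b_ju_{j-1}/u_j$ has a simple pole whose residue is positive and does not exceed the multiplicity of the zero.
\end{theorem}

\begin{proof}
Put $J_j=\Ind(u_{j+1}/u_j)+Z(u_{j+1},u_j)$. By \eqref{JI}, $J_{m-1}=J(\LL G)$. Since $u_1=u_0'-a_0u_0$, a zero of $u_0$ of multiplicity $\mu$ contributes $1+(\mu-1)$ to $J_0$. Hence $J_0=Z(G)$.

For $1\leqslant j<m$ put $X=u_{j+1}/u_j$ and $Y=b_ju_{j-1}/u_j$. Then $J_j-J_{j-1}$ is the sum, over the distinct zeros of $u_j$, of
\begin{equation}\label{loc}
\ind X+\ind Y-p(X)+p(Y),
\end{equation}
where $\ind$ is the local index and $p\geqslant0$ is the order of the pole. At a zero of multiplicity $\mu$, the function $X+Y=u_j'/u_j-a_j$ has a simple pole with residue $\mu$. If $X$ or $Y$ has a multiple pole, their leading terms cancel and \eqref{loc} is zero. Otherwise their residues are $\mu-\rho$ and $\rho$ for some real $\rho$. Then \eqref{loc} equals $2$ if $0<\rho\leqslant\mu$, and $0$ if not. This proves \eqref{exact}. For later use, note that $\ind X+\ind Y\geqslant0$ in every case.

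If $G\not\equiv0$ but some $u_j\equiv0$, choose a real trigonometric polynomial $q$ of period $\pi$ with $L_j(qG)\not\equiv0$ for all $j$. This is possible because the kernels of the $L_j$ are finite-dimensional. Now apply \eqref{exact} to $(1+\varepsilon q)G$, which has the same real zeros as $G$, and use \eqref{semi}.
\end{proof}

We turn to the converse. The $l$-\emph{jet} of a function at a point is the list of its derivatives of orders $0,\dots,l$ there. Suppose that $b_m,\dots,b_{j+1}$ are everywhere positive, where $1\leqslant j\leqslant m$, and put $k=m-j+1$. For real $G$, repeated differentiation of $V=\Im\LL G$ gives
\begin{equation}\label{tri}
V^{(l)}=b_m\cdots b_{m-l}\,u_{m-1-l}+\cdots\quad(0\leqslant l\leqslant k-2),\qquad
V^{(k-1)}=b_m\cdots b_{j+1}\,R_jG+\cdots.
\end{equation}
The omitted terms in the derivative of order $l$ are linear in $u_{m-l},\dots,u_{m-1}$ and in the derivatives of $u_m$ of order less than $l$. Since the operators $L_j,\dots,L_m$ are monic, we may prescribe independently at a point the $(j-1)$-jet of $G$, the values $u_j,\dots,u_{m-1}$, and any jet of $u_m$. By \eqref{tri}, the $(k-2)$-jet of $\LL G$ can therefore be given any complex value.

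\begin{lemma}\label{l1}
Suppose in addition that $b_j(\theta_0)\leqslant0$ and that some coefficient of $R_j$ is nonzero at $\theta_0$. Then $J(\LL G)\leqslant Z(G)-2$ for some real trigonometric polynomial $G$ of period $\pi$.
\end{lemma}

\begin{proof}
We may take $\theta_0=0$. Put $\nu=m+k=j-1+2k$ and $G_0=\sin^\nu K\theta$, with $K$ large and even. In the variable $t=K\theta$,
\[
K^{-m}L_mG_0=(d/dt)^m\sin^\nu t+O(1/K)
\]
uniformly for bounded $\Im t$. The main term has $\nu$ zeros in a vertical strip of width $\pi$. Rouch\'e's theorem, applied in $K$ consecutive rectangles, gives
\begin{equation}\label{base}
J(\LL G_0)\leqslant Z(L_mG_0)\leqslant\nu K=Z(G_0).
\end{equation}
Fix such a $K$. We shall perturb $G_0$ so that $J$ drops by at least $2k$, while $Z$ drops by at most $2k-2$. All perturbations will be real trigonometric polynomials of period $\pi$ that vanish to order at least $\nu$ at the zeros of $G_0$ in $(0,\pi)$. Their jets at $0$ can be chosen freely.

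To each real polynomial $y(\theta)$ of degree less than $j$ assign, linearly in $y$, such a perturbation $v_y$ with
\[
v_y=y+O(\theta^j),\qquad L_lv_y(0)=0\quad(j\leqslant l<m),\qquad L_mv_y=O(\theta^k).
\]
By \eqref{tri}, $\LL v_y=ic\,\rho(y)\theta^{k-1}+O(\theta^k)$, where $c>0$ and $\rho(y)=(R_jy)(0)$. Take
\[
y_\tau=-(\theta-\tau t_1)\cdots(\theta-\tau t_{j-1}).
\]
We can choose distinct real $t_1,\dots,t_{j-1}$ so that $\rho(y_\tau)>0$ for all small $\tau>0$. If $b_j(0)<0$, any choice will do. If $b_j(0)=0$, then $R_j$ has some order $l<j-1$ at the point $0$. The term of $\rho(y_\tau)$ of lowest degree in $\tau$ is then a nonzero multiple of the elementary symmetric function $e_{j-1-l}(t_1,\dots,t_{j-1})$, which takes both signs.

Put $G=G_0+\varepsilon v_{y_\tau}$, choosing first $\varepsilon>0$ small and then $\tau>0$ small. For $\tau=0$, the function $G/\theta^{j-1}$ is negative at $0$ and positive at $\pm\pi/(2K)$. The two resulting sign changes of $G$ persist for small $\tau$. There are $j-1$ more near $0$, because $G(\tau t)/\tau^{j-1}\to-\varepsilon\prod(t-t_l)$ as $\tau\to0$. Hence
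\begin{equation}\label{ZG}
Z(G)\geqslant\nu(K-1)+j+1=\nu K-2k+2,
\end{equation}
and this survives any further small perturbation of the allowed kind.

On the other hand,
\[
\LL G=\theta^{k-1}\bigl(i\varepsilon c\,\rho(y_\tau)+\theta B(\theta)\bigr).
\]
As $\varepsilon\to0$, the function $B$ tends to $\theta^{-k}\LL G_0$ uniformly for $\theta$ near $0$ and $0\leqslant\tau\leqslant1$. The limit is positive at $0$. So the bracket has a zero $\theta_*=-i\varepsilon c\,\rho(y_\tau)/B(\theta_*)$ close to $0$, and $\Im\theta_*<0$.

It remains to move the zero of multiplicity $k-1$ at the origin, if $k>1$. Under a small perturbation $v$, these $k-1$ zeros become the roots of a monic polynomial. Its first variation is $\LL v$ divided by the bracket, reduced modulo $\theta^{k-1}$. Since the $(k-2)$-jet of $\LL v$ is arbitrary, the implicit function theorem allows us to make this polynomial equal to $(\theta+i\sigma)^{k-1}$ with small $\sigma>0$. Now $\LL G$ has $k$ zeros just below the real axis. By \eqref{semi} and \eqref{base}, $J(\LL G)\leqslant\nu K-2k$. Comparison with \eqref{ZG} completes the proof.
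\end{proof}

Call $\LL$ \emph{nondegenerate} if at every real point the $(m-1)$-jet of $\LL G$ takes all values in $\mathbb C^m$ as $G$ runs over the real analytic germs. For $\LL=A(D)$ this means that $A$ and $\overline A$ are coprime. Continuity of a family of operators will mean continuity of the coefficients, uniformly in a strip around the real axis, locally in the parameter.

\begin{theorem}\label{t2}
A nondegenerate operator is admissible if and only if it is positive. If one member of a connected continuous family of nondegenerate operators of order $m$ is positive, then all are.
\end{theorem}

\begin{proof}
Suppose that $\LL$ is nondegenerate and not positive. Then the algorithm reaches some $j$ with $b_j(\theta_0)\leqslant0$ at some point, say $\theta_0=0$. If all coefficients of $R_j$ vanished at $0$, then by \eqref{tri} the relation $\LL G=O(\theta^{k-1})$ would force $V^{(k-1)}(0)=0$. Thus $\LL G=i\theta^{k-1}+O(\theta^k)$ would be impossible, contrary to nondegeneracy. So Lemma~\ref{l1} applies, and $\LL$ is not admissible. With Theorem~\ref{t1} this proves the first assertion.

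The second follows because positivity is an open condition, while admissibility is closed by \eqref{semi}.
\end{proof}

Polar derivatives of high order lead to degenerate operators. For them we need a periodic form of P\'olya's generalization of Rolle's theorem \cite{Polya}. We write $\Wr$ for the Wronskian.

\begin{lemma}\label{l2}
Let $w_1,\dots,w_r,G$ be real periodic functions, all acquiring the same sign under $\theta\mapsto\theta+\pi$. Suppose that each nontrivial real combination $w$ of $w_1,\dots,w_r$ has $Z(w)\leqslant r-1$. Then $\Wr(w_1,\dots,w_r)$ has no real zeros, and $\Wr(w_1,\dots,w_r,G)$ either vanishes identically or has at least $Z(G)$ zeros in $[0,\pi)$.
\end{lemma}

\begin{proof}
A zero of the first Wronskian would give a combination with an $r$-fold zero. For the second assertion we use induction on $r$; the cases $r=0$ and $Z(G)=0$ are trivial. Assume $\Wr(w_1,\dots,w_r,G)\not\equiv0$ and $G(\theta_0)=0$. Change the basis so that $w_1,\dots,w_{r-1}$ vanish at $\theta_0$, and put $\sigma=\sin(\theta-\theta_0)$. Jacobi's identity reads
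\[
\left(\frac{\Wr(w_1,\dots,w_{r-1},G)}{\Wr(w_1,\dots,w_r)}\right)'
=\frac{\Wr(w_1,\dots,w_{r-1})\,\Wr(w_1,\dots,w_r,G)}{\Wr(w_1,\dots,w_r)^2}.
\]
The induction hypothesis applies to $w_1/\sigma,\dots,w_{r-1}/\sigma,G/\sigma$. The numerator on the left is $\sigma^r$ times their Wronskian, so it has at least $r+Z(G)-1$ zeros. By Rolle's theorem on the circle, so does the right side. But $\Wr(w_1,\dots,w_{r-1})$ is $\sigma^{r-1}$ times a function without real zeros, and accounts for only $r-1$ of them.
\end{proof}

\section{ }\label{s2}

We begin with the second half of the Main Theorem.

\begin{theorem}\label{t3}
Let $f\in V_n$ be subsymmetric and let $T=\partial_{\alpha_1}\cdots\partial_{\alpha_m}$, where $m\leqslant n$ and $1\leqslant|\alpha_j|\leqslant\infty$. Then $Tf\equiv0$ or $N(Tf)\leqslant N(f)$. If $m=1$ and $|\alpha_1|>1$, then $N(Tf)=N(f)$.
\end{theorem}

\begin{proof}
By continuity of the roots we may assume that all $|\alpha_j|>1$. Write $f=sg$ as in \eqref{fact}; after multiplying $f$ by a constant, $s$ is monic. We treat first $d=0$ and then $d>0$, each time by induction on $m$, the case $m=0$ being trivial. The induction hypothesis implies that
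\begin{equation}\label{zero}
Tf\equiv0\quad\Longrightarrow\quad N(f)\geqslant n-m+1.
\end{equation}
Indeed, suppose the last nonzero polynomial among the successive polar derivatives has order $l<m$. It is annihilated by some $\partial_{\alpha_j}$. So it is a multiple of $(1-x/\alpha_j)^{n-l}$ and has $n-l$ roots outside the circle.

Regard $T$ as a differential operator in $x$, with leading coefficient $\prod(1-x/\alpha_j)$. Writing $g=e^{i(n-d)\theta}G$ for an arbitrary analytic $G$, define
\[
\LL G=\frac{e^{-i(n-d)\theta}(2ix)^m}{s(x)\prod(1-x/\alpha_j)}\,T(sg).
\]
This operator is monic of order $m$, with coefficients of period $\pi$. For our polynomial $g$, the argument principle gives
\[
J(\LL G)=n-d-2N(Tf),\qquad Z(G)=n-d-2N(f).
\]
So it suffices to show that $\LL$ is admissible. We let the numbers $1/\alpha_j$ and the roots of $s$ vary in the open unit disk.

\emph{Removal of a real factor.} Put $\nu=n+d$ and $r=\max(0,2m-\nu-1)$, so that $r<m$. If $r=0$, let $M$ be the identity and $\LL_1=\LL$.

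If $r>0$, let $W$ be the real space of those $G$ that correspond to symmetric $g\in V_{n-d}$ with $T(sg)\equiv0$. Counting equations, we find
\[
\dim W\geqslant(n-d+1)-2(n-m+1)=r.
\]
By \eqref{zero}, each nonzero $G\in W$ has $Z(G)\leqslant n-d-2(n-m+1)=r-1$. Hence $\dim W=r$, since otherwise we could prescribe $r$ zeros. Being a kernel of constant dimension, $W$ depends continuously on the parameters. For a basis $w_1,\dots,w_r$ of $W$ put
\[
MG=\Wr(w_1,\dots,w_r,G)/\Wr(w_1,\dots,w_r).
\]
By Lemma~\ref{l2}, $M$ is a real monic operator with analytic coefficients of period $\pi$. The remainder of $\LL$ on right division by $M$ has order less than $r$ and annihilates $W$, so it is zero. Thus $\LL=\LL_1M$, where $\LL_1$ is monic of order $m-r$ and depends continuously on the parameters.

\emph{One of the operators $\LL_1$ is positive.} Take $s=x^d$ and all $\alpha_j=\infty$. Then
\[
\LL=\prod_{l=0}^{m-1}\bigl(D+i(\nu-2l)\bigr).
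\]
In the last $r$ factors, $\nu-2l$ runs through $r-1,r-3,\dots,1-r$. Their product has the same real solutions as $\LL$, so it equals $M$. In the other factors $\nu-2l>0$. Hence $\LL_1$ is positive.

\emph{All the operators $\LL_1$ are nondegenerate.} Suppose not. Then there are a point $x_0$ of the circle and a nonzero complex linear functional $\mu$ on $(m-r-1)$-jets at $x_0$ such that $\mu(T(sg))$ is real for every real germ $G$. The functional
\[
\Lambda(\varphi)=\mu\bigl(T(\varphi/s^*)\bigr)
\]
is nonzero and depends only on the jet of $\varphi$ of order $2m-r-1\leqslant\nu$. The powers $(x-y)^\nu$ span $V_\nu$. Therefore
\[
w(y)=\Lambda\bigl((x-y)^\nu\bigr)
\]
is a nonzero element of $V_\nu$, and all but at most $2m-r-1$ of its roots are at $x_0$.

For $y=e^{2it}$ with $t$ real, the germ $g=(2ie^{it})^{-\nu}(x-y)^\nu/(ss^*)$ corresponds to the real function $G=\sin^\nu(\theta-t)/|s|^2$. So $(2ie^{it})^{-\nu}w(e^{2it})$ is real, and $w$ is symmetric up to a constant factor. Since at most $2m-1$ of its roots are off the circle,
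\begin{equation}\label{few}
N(w)\leqslant m-1.
\end{equation}

Now apply to $w$ the $d$ polar derivatives whose poles are the roots of $s^*\in V_d$. These poles lie outside the circle. We use the identity $\partial_\alpha(x-y)^l=l(1-y/\alpha)(x-y)^{l-1}$, first with the roles of $x$ and $y$ exchanged and then as written. Up to nonzero constant factors, the result is
\[
\Lambda\bigl(s^*(x)(x-y)^n\bigr)=\mu\bigl(T(x-y)^n\bigr)
=\mathrm{const}\cdot\mu\bigl((x-y)^{n-m}\bigr)\prod_{j=1}^m(1-y/\alpha_j).
\]
This element of $V_n$ is either zero or has at least $m$ roots outside the circle. If $d=0$, it is $w$ itself, which contradicts \eqref{few}. If $d>0$, the symmetric case of the theorem is already proved for all orders. Together with \eqref{zero} for $w$, it gives $N(w)\geqslant m$ or $N(w)\geqslant\nu-d+1>m$. This again contradicts \eqref{few}.

By Theorem~\ref{t2}, every $\LL_1$ is positive. For the function $G$ attached to $f$, Theorem~\ref{t1} and Lemma~\ref{l2} now give
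\[
J(\LL G)=J(\LL_1MG)\geqslant Z(MG)\geqslant Z(G)
\]
whenever $Tf\not\equiv0$, and this is the only instance of admissibility that is needed. If $m=1$, then $r=0$, and \eqref{exact} gives equality.
\end{proof}

Let $N_-(f)$ denote the number of roots of a polynomial $f(\xi)$ in $\Im\xi<0$. Let $\mathcal P$ be the class of nonzero power series that are coefficientwise limits of polynomials with all roots in the closed lower half-plane.

\begin{corollary}
Suppose that each root of $f$ in $\Im\xi<0$ is accompanied by its conjugate with at least the same multiplicity; for example, let $f$ be real. If $\varphi\in\mathcal P$, then $h=\varphi(d/d\xi)f$ is zero or satisfies $N_-(h)\leqslant N_-(f)$.
\end{corollary}

\begin{proof}
By Hurwitz's theorem it suffices to take $\varphi(t)=\prod(t-\lambda_j)$ with $\Im\lambda_j<0$. Polar differentiation commutes with M\"obius transformations, up to constant factors. So Theorem~\ref{t3} holds with the lower half-plane in place of $|x|>1$. Regard $f$ as an element of $V_n$ with $n$ large; its extra roots at $\infty$ lie on the boundary. Take the poles $\alpha_j=-n/\lambda_j$, which lie in the lower half-plane. As $n\to\infty$, the iterated polar derivative tends to $h$.
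\end{proof}

We can now extend Krein's theorem to every order.

\begin{theorem}\label{t4}
Let $f\in V_n$ be subsymmetric and let $h=(\delta-z_1)\cdots(\delta-z_m)f$, where $\Re z_j\geqslant0$. Then $h\equiv0$ or $N(h)\leqslant N(f)$. If $m=1$ and $\Re z_1>0$, then $N(h)=N(f)$.
\end{theorem}

\begin{proof}
We may assume that all $\Re z_j>0$ and that $s$ in \eqref{fact} is monic. In the passage from $f$ to $e^{-in\theta}f$, the operator $\delta$ becomes $\frac i2D$. Put
\begin{equation}\label{A}
A(\xi)=\prod(\xi+2iz_j),\qquad S=e^{-id\theta}s,\qquad G=e^{-i(n-d)\theta}g,\qquad \LL=S^{-1}A(D)S.
\end{equation}
The roots of $A$ lie in the open lower half-plane. By \eqref{JN}, $J(\LL G)=n-d-2N(h)$ and $Z(G)=n-d-2N(f)$. So by Theorem~\ref{t1} it suffices to prove that $\LL$ is positive. For $s=x^d$ it equals $A(D+id)$ and is positive. By Theorem~\ref{t2}, it remains to check nondegeneracy for every $s$.

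If this fails at $\theta_0$, there is a polynomial $B\not\equiv0$ of degree less than $m$ such that $B(D)A(D)(SG)$ is real at $\theta_0$ for every real germ $G$. Take $G=e^{\xi(\theta-\theta_0)}/(S\overline S)$ with $\xi$ real, where $\overline S(\theta)=\overline{S(\overline\theta)}$. We find that
\[
w(\xi)=B(D)A(D)\bigl(e^{\xi(\theta-\theta_0)}/\,\overline S\bigr)\Big|_{\theta=\theta_0}
\]
is a real polynomial of degree at most $2m-1$. With $\varphi(t)=\overline S(\theta_0+t)$ we have $\varphi(d/d\xi)w=BA$. Up to a constant, $\varphi$ is a product of factors $e^{-it}$ and $\sin(t-t_l)$ with $\Im t_l<0$. Hence $\varphi\in\mathcal P$, and the Corollary gives the contradiction
\[
m\leqslant N_-(BA)\leqslant N_-(w)\leqslant m-1.\qedhere
\]
\end{proof}

\noindent\textit{Remark 1.} The hypothesis on $f$ cannot be dropped. For $a=11/10$, the polynomial $f=(x-a)^3-a^3/8$ has the root $3a/2$ and two roots of modulus $a\sqrt3/2<1$. Thus $N(f)=1$, while $N(f')=2$. Moreover, $f=g'''$ for a symmetric $g\in V_6$, because the four highest coefficients of a real symmetric sextic are arbitrary. So the sequence $N(g^{(m)})$, though bounded by $N(g)$, need not be monotone.

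\medskip
\noindent\textit{Remark 2.} For $2\leqslant m\leqslant n$, \emph{a symmetric $g\in V_n$ with $N(g)=k$ and $N(g^{(m)})=l$ exists if and only if $0\leqslant l\leqslant k\leqslant n/2$ and $l\leqslant n-m$.} Necessity follows from Theorem~\ref{t3}. For sufficiency take $g_0=x^lq$, where $q\in V_{n-2l}$ is symmetric with all roots on the circle, $k-l$ of them double and the others simple. By the Gauss--Lucas theorem, a root of $g_0^{(m)}$ on the circle would be a root of $g_0$ of multiplicity at least $m+1\geqslant3$. So $g_0^{(m)}$ has $l$ roots at $\infty$ and the others in $|x|<1$. Now split each double root of $q$ slightly into a pair $\beta$, $1/\overline\beta$.

\medskip
The next theorem describes what happens when some $z_j$ leave the right half-plane.

\begin{theorem}\label{t5}
Let $p(z)=\prod_{j=1}^m(z-z_j)$. The differences $N(p(\delta)g)-N(g)$, for symmetric $g$ of all degrees with $p(\delta)g\not\equiv0$, are bounded above if and only if every root $z$ of $p$ with $\Re z<0$ is accompanied by the root $-\overline z$ with at least the same multiplicity.
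\end{theorem}

\begin{proof}
Define $A$ by \eqref{A}. The condition says that $A=A_1q$, where $q$ is a product of real factors $(\xi-a)^2+b^2$ with $b>0$, and $A_1$ has no roots in the open upper half-plane.

Suppose it holds. On an interval shorter than $\pi/b$, the operator $(D-a)^2+b^2$ has a solution without zeros, so it is a product of two real operators of the first order. By Rolle's theorem it destroys at most two zeros there. Hence $Z(q(D)G)\geqslant Z(G)-C$, with $C$ depending only on $q$. Theorem~\ref{t4}, applied to the factor $A_1$, gives the required bound.

Suppose the condition fails. Euclid's algorithm for $A(D)$ produces operators with constant coefficients and stops at some $b_j\leqslant0$. If $R_j=0$, then $L_j$ divides $A(D)$, and the quotient is $1$ or a positive operator. The condition would then hold. So $R_j\neq0$, and Lemma~\ref{l1} gives a symmetric $g$ with $N(p(\delta)g)\geqslant N(g)+1$.

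The condition also fails for $p(Kz)$, for every positive integer $K$. Choose $g$ as above for that polynomial. Then $\widetilde g(x)=g(x^K)$ is symmetric and $p(\delta)\widetilde g=(p(K\delta)g)(x^K)$. Therefore $N(p(\delta)\widetilde g)\geqslant N(\widetilde g)+K$.
\end{proof}

Thus, if $p$ has no pair of distinct roots $z$, $-\overline z$, the condition $\Re z_j\geqslant0$ of Theorem~\ref{t4} is necessary as well as sufficient. When such pairs occur and the bound is finite, we do not determine its least value.

\section{ }\label{s3}

The Hermite--Poulain theorem states that $\varphi(d/d\xi)$ does not increase the number of non-real roots of a real polynomial if the polynomial $\varphi$ has only real roots (see \cite{CC}). Krein's Proposition III in \cite{Krein} treats $\varphi$ with a single non-real root. The following statement extends both as an inequality.

\medskip
I. \emph{Let $\varphi(t)=\sum c_kt^k$ be a nonzero complex power series. The inequality $N_-(\varphi(d/d\xi)f)\leqslant N_-(f)$ holds for all real polynomials $f$ with nonzero image if and only if $\varphi\in\mathcal P$.}
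\medskip

Sufficiency is contained in the Corollary. Necessity is the classical argument with Jensen polynomials. For large $n$, the polynomial $\varphi(d/d\xi)\xi^n$ is nonzero and has no roots in $\Im\xi<0$. Hence $\sum_kc_k\frac{n!}{(n-k)!}(t/n)^k$ has all its roots in $\Im t\leqslant0$, and these polynomials tend to $\varphi$ coefficientwise.

\medskip
The zeta function provides another analogy. Let $n_m(T)$ be the number of zeros of $\zeta^{(m)}(\sigma+it)$ with $0<t<T$. Let $n_m^-$, $n_m^0$, $n_m^+$ count those with $\sigma<\frac12$, $\sigma=\frac12$, $\sigma>\frac12$, respectively. The counterpart of Cohn's theorem is the formula $n_1^-(T)=n_0^-(T)+O(\log T)$ of Levinson and Montgomery \cite{LM}. They also proved that $n_m^-(T)$ is bounded under the Riemann hypothesis. Unconditional bounds for the sum of the distances of these zeros from the critical line are given in \cite{DP}. Our method compares the numbers of zeros themselves, with no hypothesis.

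\medskip
II. \emph{For every fixed $m\geqslant1$, one has $n_m^-(T)\leqslant n_0^-(T)+O(\log T)$.}

\begin{proof}
Write $\zeta(\frac12+it)=e^{-i\vartheta(t)}G$, where $G$ is Hardy's real function. For large $t$ take $\theta=\vartheta(t)$ as the variable, and put $\gamma=\vartheta''/\vartheta'^2$. Then
\begin{equation}\label{zeta}
i^m\zeta^{(m)}(\tfrac12+it)=e^{-i\vartheta}(\vartheta')^m\,\overline{\LL G},\qquad
\LL=\bigl(D+i+(m-1)\gamma\bigr)\cdots(D+i+\gamma)(D+i).
\end{equation}
By Stirling's formula, $\gamma$ and all its derivatives in $\theta$ tend to zero. Euclid's algorithm uses only arithmetic operations and differentiation. By induction, its coefficients $a_j,b_j$ tend to those for $(D+i)^m$, and their derivatives tend to zero. Thus \eqref{chain} holds with positive $b_j$ for $t\geqslant t_0$.

The proof of Theorem~\ref{t1} applies on an interval whose endpoints are not zeros of the $u_j$. The only change is that $\Ind(u/v)+\Ind(v/u)$ may now be $\pm1$ as well as $0$. First, if $u_0,\dots,u_{j-1}\not\equiv0$, the inequality $\ind X+\ind Y\geqslant0$ shows that $\Ind(u_j/u_{j-1})$ is at least the number of distinct zeros of $G$ minus $j$. By Hardy's theorem $G$ has infinitely many zeros, so no $u_j$ vanishes identically. The proof of \eqref{exact} then gives, on $t_0\leqslant t\leqslant T$,
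\begin{equation}\label{zind}
\Ind(u_m/u_{m-1})+n_m^0(T)\geqslant n_0^0(T)-O(1).
\end{equation}

We may exclude a discrete set of values of $T$. Let $\Delta$ be the increment of $\arg\zeta^{(m)}(\frac12+it)$ on $[t_0,T]$, the jumps at zeros being omitted. By \eqref{zeta} and the Riemann--von Mangoldt formula,
\[
\Delta=-\pi n_0(T)-\pi\Ind(u_m/u_{m-1})+O(\log T).
\]
Apply the argument principle to the rectangle $\frac12\leqslant\sigma\leqslant\sigma_0$, $t_0\leqslant t\leqslant T$, indented to exclude the zeros on its left side. For large $\sigma_0$, the term $(-\log2)^m2^{-\sigma-it}$ dominates on the right side. The horizontal sides contribute $O(\log T)$, by the usual application of Jensen's formula \cite[\S9.4]{Titch}. Hence
\[
2\pi n_m^+(T)=-T\log2-\Delta-\pi n_m^0(T)+O(\log T).
\]
Berndt \cite{Berndt} proved that $2\pi n_m(T)=2\pi n_0(T)-T\log2+O(\log T)$. Combining these three formulas with \eqref{zind}, we obtain
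\[
2n_m^-(T)=n_0(T)-\Ind(u_m/u_{m-1})-n_m^0(T)+O(\log T)\leqslant n_0(T)-n_0^0(T)+O(\log T).
\]
By the functional equation, $n_0-n_0^0=2n_0^-$.
\end{proof}

The recent preprint \cite{AF} shows that $n_0^0(T)\geqslant(\frac23-o(1))n_0(T)$. Given that result, II implies that for every $m$ at most a proportion $\frac16+o(1)$ of the non-real zeros of $\zeta^{(m)}$ lie to the left of the critical line.

\end{document}
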